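\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Algebraic Montgomery-Yang problem for cyclic singularities]{Algebraic Montgomery-Yang Problem:\\ A Short Proof for Cyclic Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a rational homology complex projective plane whose singularities are cyclic and whose smooth locus is simply-connected. Jo, Park and Park proved in 2024 that if $S$ has four singular points, then three of them have orders $2$, $3$ and $5$. In 2026 they proved that four singular points cannot occur at all. We give one short proof of both theorems. It uses Donaldson's diagonalization theorem and textbook facts about spinors and toric surfaces. It needs no orbifold BMY inequality, no results on log del Pezzo surfaces, and no enumeration of singularity types.
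\end{abstract}
\maketitle

\section{Introduction}

By a \emph{rational homology $\CP^2$} we mean a normal projective complex surface $S$ with the Betti numbers of $\CP^2$. We write $S^0$ for its smooth locus. Weighted projective planes show that $S^0$ can be simply-connected when $S$ has three quotient singularities, and Koll\'ar predicted that three is the maximum.

\begin{conjecture}[Algebraic Montgomery-Yang Problem, {\cite[Conjecture 30]{Kol08}}]\label{conj:AMY}
A rational homology $\CP^2$ with quotient singularities and simply-connected smooth locus has at most three singular points.
\end{conjecture}

Hwang and Keum proved the conjecture in each of the following situations:
\begin{itemize}
\item some singularity of $S$ is not cyclic \cite{HK11};
\item $S$ is not rational \cite{HK13};
\item $-K_S$ is ample \cite{HK14}.
\end{itemize}
Their starting point is the orbifold Bogomolov-Miyaoka-Yau (BMY) inequality. It forces a counterexample with cyclic singularities to have exactly four singular points, whose local fundamental groups have orders
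\begin{enumerate}[label=Case (\arabic*), leftmargin=2cm]
\item $(2,3,5,p_4)$ with $\gcd(p_4,30)=1$,
\item $(2,3,7,p_4)$ with $11\leq p_4\leq 41$ and $\gcd(p_4,42)=1$, or
\item $(2,3,11,13)$.
\end{enumerate}
Jo, Park and Park brought smooth 4-manifold theory to the problem and showed that only Case (1) can occur.

\begin{theorem}[{\cite[Theorem 1.5]{JPP24}}]\label{thm:235}
Suppose that $S$ is a rational homology $\CP^2$ with four singular points, all cyclic, and that $\pi_1(S^0)=1$. Then the orders of the local fundamental groups are $(2,3,5,p_4)$ for some $p_4$.
\end{theorem}

Their proof runs through the $1092$ singularity types in Cases (2) and (3). An arithmetic condition on $K_S^2$ leaves $24$ types. The orbifold BMY inequality and the results of Hwang and Keum leave one, and Donaldson's theorem excludes it.

The same authors later settled Conjecture \ref{conj:AMY} in \cite{JPP26}. They refined Donaldson's obstruction by means of the canonical spin$^c$ structure of $S^0$, and applied the refinement, together with the orbifold BMY inequality, to the types left open by Theorem \ref{thm:235} and by the work of Hwang and Keum. They also indicate a second proof of Theorem \ref{thm:235}, which again tests the $1092$ types against the orbifold BMY inequality \cite[Remark 1.6]{JPP26}. They expect that this inequality and their refined obstruction suffice to treat all cases uniformly \cite[Remark 1.7]{JPP26}.

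The purpose of this paper is to show that the orbifold BMY inequality, and with it the division into Cases (1)--(3), can be dropped. We prove the following statement directly. It was first obtained in \cite[Theorem 1.5]{JPP26}, by combining the results above.

\begin{theorem}\label{thm:main}
Let $S$ be a rational homology $\CP^2$ whose singular points are all cyclic quotient singularities. If $H_1(S^0;\Z)=0$, then $|\textup{Sing}(S)|\leq 3$.
\end{theorem}

Theorem \ref{thm:235} excludes all quadruples of orders other than $(2,3,5,p_4)$. Theorem \ref{thm:main} excludes all quadruples, so it contains Theorem \ref{thm:235}. None of the results quoted so far is used in the proof.

The proof has two steps. In Section \ref{sec:prelim} we replace the $r$ singular points by positive definite plumbings, and obtain from Donaldson's theorem a family of vectors $x(j_1,\dots,j_r)$, with one variable for each singular point. Each vector has exactly one coordinate equal to $\pm3$, and its other coordinates are $\pm 1$. In Section \ref{sec:main} we regard the coordinates as functions of the variables. A coordinate that depends on two variables must reach $\pm3$ somewhere, and two coordinates can never do so at the same point. This leaves two configurations for $r\geq4$, and both are quickly excluded.

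The first step is due in substance to earlier authors. The use of plumbings with Donaldson's theorem follows Lisca \cite{Lis07} and \cite{JPP24}. The characteristic vector of Proposition \ref{prop:c} is the key discovery of \cite[Theorem 1.3]{JPP26}, and a symplectic variant appears in \cite{JP26}. In \cite{JPP26} it is obtained from a detailed study of spin$^c$ structures on lens spaces, under an extra hypothesis on singularities of even order. We construct it instead by counting the zeros of one spinor. Our contribution is this shorter derivation and the argument of Section \ref{sec:main}.

\section{Preliminary}\label{sec:prelim}

Let $S$ be as in Theorem \ref{thm:main}, with singular points of types $\frac{1}{p_\alpha}(1,q_\alpha)$ for $\alpha=1,\dots,r$. Let $M$ be the complement of small open cone neighborhoods of these points. It is a deformation retract of $S^0$.

Consider one singular point and omit the index $\alpha$. Its closed neighborhood is the quotient of a ball in $\C^2$ by the action $(z_1,z_2)\mapsto(\lambda z_1,\lambda^qz_2)$ of the $p$-th roots of unity. Put $\zeta=\bar z_2$. The coordinates $(z_1,\zeta)$ define a second complex structure on this neighborhood. It induces the opposite orientation and has a singularity of type $\frac1p(1,p-q)$. Let $X$ be the minimal resolution of the neighborhood \emph{with the second complex structure}.

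We recall the toric description of $X$ \cite[Section 2.6]{Ful93}. It is simply-connected and retracts onto a chain of smooth rational curves $E_1,\dots,E_t$ with $E_j^2=-a_j\leq-2$, where $p/(p-q)=[a_1,\dots,a_t]$ is the Hirzebruch-Jung continued fraction. In particular, $a_1=p$ if $t=1$. The rays of the fan have pairwise non-parallel generators $\rho_0,\dots,\rho_{t+1}$. Here $\rho_j$ corresponds to $E_j$ for $1\leq j\leq t$, and $\rho_0$ corresponds to the strict transform $D$ of $\{\zeta=0\}$. The curve $D$ meets $E_1$ transversally in one point and misses the other $E_j$.

Doing this at every singular point, we form the closed, oriented, smooth 4-manifold
\[
W:=M\cup(-X_1)\cup\dots\cup(-X_r).
\]
The curves in $X_\alpha$ give classes $v_{\alpha,1},\dots,v_{\alpha,t_\alpha}\in H_2(W;\Z)$ with
\[
v_{\alpha,j}^2=a_{\alpha,j}\geq2,\qquad v_{\alpha,j}\cdot v_{\alpha,j+1}=-1,
\]
and all other products of these classes are zero. Let $L_\alpha$ be the lattice spanned by $v_{\alpha,1},\dots,v_{\alpha,t_\alpha}$. Put $L=L_1\oplus\dots\oplus L_r$ and $n=t_1+\dots+t_r$.

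\subsection{Topological conditions}
The hypothesis $H_1(S^0;\Z)=0$ enters through the following standard facts (compare \cite[Lemma 3]{HK11} and \cite[Lemma 2.4]{AMP22}).

\begin{lemma}\label{lem:top}\leavevmode
\begin{enumerate}[label=\normalfont(\arabic*)]
\item The orders $p_1,\dots,p_r$ are pairwise relatively prime.
\item $H_1(W;\Z)=0$, and $H_2(W;\Z)$ is a positive definite lattice of rank $n+1$.
\item No class of square $1$ in $H_2(W;\Z)$ lies in $L\otimes\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H_1(M)=0$, the group $H_2(S)\cong H_2(M,\partial M)\cong H^2(M)$ is torsion-free, hence infinite cyclic. It surjects onto $H_1(\partial M)=\bigoplus_\alpha\Z_{p_\alpha}$, which proves (1).

Each $X_\alpha$ is simply-connected with connected boundary, so $H_1(W)=0$. The exact sequence of the pair $(W,\bigcup_\alpha X_\alpha)$ gives $H_2(W)/L\cong H_2(M,\partial M)\cong\Z$. Thus $H_2(W)$ is free of rank $n+1$, and it meets $L\otimes\Q$ exactly in $L$. Every nonzero vector of $L$ has square at least $2$, because within one chain
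\[
\Big(\sum_{j=1}^t m_jv_j\Big)^2=\sum_{j=0}^{t}(m_j-m_{j+1})^2+\sum_{j=1}^t(a_j-2)m_j^2\qquad(m_0=m_{t+1}=0).
\]
This proves (3). A general hyperplane section of $S$ lies in $S^0$ and gives a class of positive square orthogonal to $L$. This completes the proof of (2).
\end{proof}

\subsection{A condition from the complex structure}
We use the following facts about spinors; see \cite{Mor96} for background. A spin$^c$ structure on an oriented Riemannian 4-manifold is a Hermitian bundle $V$ of irreducible Clifford modules. The orientation splits $V$ into rank two bundles $V^+$ and $V^-$, and reversing the orientation exchanges them. An almost Hermitian manifold with complex tangent bundle $T$ has the canonical spin$^c$ structure $\Lambda^*T$, with $V^+=\C\oplus\Lambda^2T$ and $V^-=T$. On a closed manifold, $c_1(V^+)$ is characteristic, and the isomorphism $\mathfrak{su}(V^+)\cong\Lambda^+$ gives
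\begin{equation}\label{eq:c2}
c_1(V^+)^2-4c_2(V^+)=2e+3\sigma,
\end{equation}
where $e$ is the Euler characteristic and $\sigma$ is the signature.

\begin{proposition}[cf.\ {\cite[Theorem 1.3]{JPP26}}]\label{prop:c}
There is a characteristic vector $c\in H_2(W;\Z)$ such that
\[
c^2=n+9\qquad\text{and}\qquad c\cdot v_{\alpha,j}=\begin{cases}a_{\alpha,1}&\text{if }j=1,\\ a_{\alpha,j}-2&\text{if }j>1.\end{cases}
\]
\end{proposition}

\begin{proof}
Choose a metric on $W$ that is Hermitian on $M$ and on each $X_\alpha$, and is the Euclidean one near $\partial M$. We extend the canonical spin$^c$ structure of $M$ over each $X=X_\alpha$.

On a collar $U$ of $\partial X$, the tangent bundles of the two complex structures are
\[
TM|_U=A\oplus B,\qquad TX|_U=A\oplus B^{-1},
\]
where $A$ and $B$ are the flat line bundles in the directions of $z_1$ and $z_2$. The invariant vector field $\xi=\zeta\,\partial/\partial\zeta$ is a section of $B^{-1}$ that vanishes simply along $D$, so it identifies $\mathcal O(-D)|_U$ with $B$. The Clifford module bundles
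\[
\Lambda^*(A\oplus B)\qquad\text{and}\qquad\Lambda^*(A\oplus B^{-1})\otimes B
\]
both come from irreducible Clifford modules of $\mathbb R^4$ that are equivariant under the diagonal torus $U(1)^2$. The irreducible module is unique, so by Schur's lemma the two differ by a character of the torus. Both have the four weights $1,A,B,AB$, so this character is trivial. The two bundles are therefore isomorphic, by a map that matches these four summands. Hence $\Lambda^*TM$ and the bundles $\Lambda^*TX\otimes\mathcal O(-D)$ glue to a spin$^c$ structure $V$ on $W$, with
\[
V^+|_M=\C\oplus\Lambda^2TM,\qquad V^+|_{-X}=TX\otimes\mathcal O(-D).
\]
Let $c$ be the Poincar\'e dual of $-c_1(V^+)$. Then $c\cdot v_j$ is the degree of $K_X+2D$ on $E_j$, which has the stated value by adjunction.

To compute $c^2$, we count the zeros of a section of $V^+$. The field $\xi$ generates the one-parameter subgroup $\rho_0$ of the torus. In the chart of $X$ given by the cone $\langle\rho_j,\rho_{j+1}\rangle$, it therefore has the form
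\[
\xi=\mu\,w_1\frac{\partial}{\partial w_1}+\nu\,w_2\frac{\partial}{\partial w_2},\qquad\text{where }\rho_0=\mu\rho_j+\nu\rho_{j+1}.
\]
For $j=0$ we have $(\mu,\nu)=(1,0)$ and $D=\{w_1=0\}$. For $1\leq j\leq t$ we have $\mu\nu\neq0$, and the chart misses $D$. So $\xi$, viewed as a holomorphic section of $TX\otimes\mathcal O(-D)$, has exactly $t$ zeros, all nondegenerate. Each counts as $-1$ in $-X$. On $U$ this section is the constant section $1$ of the trivial summand $B^{-1}\otimes B$, so it extends over $M$ without zeros. Thus $c_2(V^+)=-n$. By \eqref{eq:c2} and Lemma \ref{lem:top} (2),
\[
c^2=2(n+3)+3(n+1)-4n=n+9.\qedhere
\]
\end{proof}

\subsection{Donaldson's diagonalization theorem}

\begin{theorem}[{\cite{Don87}}]\label{thm:Donaldson}
If a closed, oriented, smooth 4-manifold has a positive definite intersection lattice, then this lattice has an orthonormal basis.
\end{theorem}

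We fix such a basis $e_1,\dots,e_{n+1}$ and identify $H_2(W;\Z)$ with $\Z^{n+1}$. Consider the partial sums
\[
u_{\alpha,0}=0,\qquad u_{\alpha,j}=v_{\alpha,1}+\dots+v_{\alpha,j}\quad(1\leq j\leq t_\alpha).
\]
For $i<j<l$ they satisfy
\begin{equation}\label{eq:between}
(u_{\alpha,i}-u_{\alpha,j})\cdot(u_{\alpha,l}-u_{\alpha,j})=-v_{\alpha,j}\cdot v_{\alpha,j+1}=1.
\end{equation}
Subtracting twice these sums from $c$ gives further characteristic vectors of the same square. This move is familiar from the algorithm of Ozsv\'ath and Szab\'o for plumbed 3-manifolds \cite{OS03}.

\begin{corollary}\label{cor:one}
For every point $(j_1,\dots,j_r)$ of $P:=\prod_{\alpha}\{0,1,\dots,t_\alpha\}$, the vector
\[
x(j_1,\dots,j_r):=c-2(u_{1,j_1}+\dots+u_{r,j_r})\in\Z^{n+1}
\]
has exactly one coordinate equal to $\pm3$, and all its other coordinates are $\pm1$.
\end{corollary}

\begin{proof}
For $j\geq1$, both $c\cdot u_{\alpha,j}$ and $u_{\alpha,j}^2$ equal $a_{\alpha,1}+\dots+a_{\alpha,j}-2(j-1)$. Since the $L_\alpha$ are mutually orthogonal, it follows that $x^2=c^2=(n+1)+8$. The vector $x$ is characteristic, so its $n+1$ coordinates are odd. The claim follows.
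\end{proof}

\begin{example}
The weighted projective plane $\CP(2,3,5)$ gives the chains $[2]$, $[2,2]$ and $[5]$. The conditions above are met in $\Z^5$ by $c=(3,1,-1,-1,1)$ and
\[
v_{1,1}=e_1-e_2,\qquad v_{2,1}=e_5-e_4,\quad v_{2,2}=e_4-e_3,\qquad v_{3,1}=e_1+e_2-e_3-e_4-e_5.
\]
\end{example}

\section{Main Results}\label{sec:main}

The rest of the proof uses only Lemma \ref{lem:top}, Equation \eqref{eq:between} and Corollary \ref{cor:one}.

\subsection{Shared coordinates}
We regard the coordinates $x_1,\dots,x_{n+1}$ of $x$ as functions on $P$. Let $C_\alpha\subset\{1,\dots,n+1\}$ be the support of $L_\alpha$, that is, the set of $k$ such that $e_k$ is not orthogonal to $L_\alpha$. Then $x_k$ depends on the variable $j_\alpha$ if and only if $k\in C_\alpha$. We use the following terms.
\begin{itemize}
\item A coordinate is \emph{shared} if it depends on at least two variables.
\item A coordinate is \emph{large} at a point of $P$ if its value there is $\pm3$. By Corollary \ref{cor:one}, two coordinates are never large at the same point.
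\item A \emph{sign} is a nonconstant function of a single variable with values in $\{\pm1\}$.
\item $\Gamma$ is the graph on $\{1,\dots,r\}$ that joins $\alpha\neq\beta$ when $C_\alpha\cap C_\beta\neq\emptyset$.
\end{itemize}

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[label=\normalfont(\arabic*)]
\item Every shared coordinate is large somewhere. A coordinate that depends on more than two variables is a sum of three signs in distinct variables.
\item The graph $\Gamma$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $x_k$ is a constant plus a sum of even-valued functions of the separate variables. If it depends on $m$ variables, then $2m\leq\max x_k-\min x_k\leq6$. For $m\geq2$, it thus takes a value other than $\pm1$. For $m\geq3$, equality holds throughout, so $m=3$ and each nonconstant summand is a sign plus a constant. The constants add up to $0$ because $\max x_k=3$.

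(2) By Lemma \ref{lem:top} (3), no $e_k$ lies in $L\otimes\Q$. So the support of a sublattice of $L$ of rank $m>0$ has at least $m+1$ elements. If $\Gamma$ were disconnected, $L$ would be the sum of two nonzero sublattices with disjoint supports. This would require $n+2$ coordinates.
\end{proof}

\subsection{Coordinates that depend on three variables}

\begin{lemma}\label{lem:triple}
Suppose that $f=\eps_1+\eps_2+\eps_3$ is a coordinate, where $\eps_\alpha$ is a sign in $j_\alpha$. Let $h$ be a shared coordinate that depends on some $j_\delta$ with $\delta\notin\{1,2,3\}$. Then
\[
h=\eps_\alpha-\eps_\beta+\eta,
\]
where $\alpha,\beta\in\{1,2,3\}$ are distinct and $\eta$ is a sign in $j_\delta$.
\end{lemma}

\begin{proof}
Write $h=h'+\eta$, where $h'=h_1(j_1)+h_2(j_2)+h_3(j_3)$ and $\eta$ is a nonconstant function of the other variables. Whenever $\eps_1=\eps_2=\eps_3$, the coordinate $f$ is large, so $h=\pm1$ for all values of the other variables. Hence $\eta$ takes just two values, and so depends on $j_\delta$ alone. After moving a constant from $\eta$ to $h'$, we may assume that $\eta$ is a sign, and then
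\[
h'=0\quad\text{whenever}\quad\eps_1=\eps_2=\eps_3.
\]
It follows that each $h_\alpha$ is constant on both level sets of $\eps_\alpha$, and that $h'=m_1\eps_1+m_2\eps_2+m_3\eps_3$ with $m_1+m_2+m_3=0$. The $m_\alpha$ are integers, since the values of $h_\alpha$ differ by even numbers. They are not all zero, since $h$ is shared. Finally, $1+|m_1|+|m_2|+|m_3|=\max h\leq3$. Thus $(m_1,m_2,m_3)$ is a permutation of $(1,-1,0)$.
\end{proof}

\begin{proposition}\label{prop:notriple}
If $r\geq4$, then every coordinate depends on at most two variables.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{lem:basic}, we may assume that one coordinate $f$ is a sum of signs in $j_1,j_2,j_3$, and some shared coordinate $g$ depends on $j_4$. By Lemma \ref{lem:triple}, after renumbering,
\[
f=\eps_1+\eps_2+\eps_3,\qquad g=\eps_1-\eps_2+\eps_4,
\]
where $\eps_\alpha$ is a sign in $j_\alpha$.

We first show that there are at most four shared coordinates. For any values of $j_1$ and $j_2$, we can make $f$ or $g$ large by choosing $j_3$ or $j_4$. So a coordinate that depends only on $j_1$ and $j_2$ is never large, and hence is not shared. Every shared coordinate $h$ therefore depends on a variable missing from $f$ or on a variable missing from $g$. Applying Lemma \ref{lem:triple} to $f$ or to $g$, we get
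\begin{equation}\label{eq:shared}
h=\pm\eps_\alpha\pm\eps_\beta+\eta,
\end{equation}
where $\alpha,\beta\in\{1,2,3,4\}$ are distinct and $\eta$ is a sign in a third variable. Choose the variables independently at random, in such a way that each of $\eps_1,\dots,\eps_4$ equals $1$ with probability $1/2$. By \eqref{eq:shared}, each shared coordinate is large with probability $1/4$. These events are disjoint, so there are at most four of them.

Now project the spaces $L_\alpha\otimes\Q$ to the shared coordinates. The $r\geq4$ images are nonzero because $\Gamma$ is connected. They are mutually orthogonal because only shared coordinates contribute to products between different $L_\alpha$. Hence there are exactly four shared coordinates, and each image is a line $\ell_\alpha$. If $C_\alpha$ contains $s_\alpha$ unshared coordinates, then
\[
L_\alpha\otimes\Q\subset\ell_\alpha\oplus\Q^{s_\alpha}.
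\]
Suppose that $s_\alpha<t_\alpha$. Then this inclusion is an equality, so Lemma \ref{lem:top} (3) forces $s_\alpha=0$ and $t_\alpha=1$. By \eqref{eq:shared}, the vector $v_{\alpha,1}$ then has at most four nonzero entries, all $\pm1$, and so $p_\alpha=v_{\alpha,1}^2\in\{2,3,4\}$. By Lemma \ref{lem:top} (1), this happens for at most two indices $\alpha$. Counting coordinates, we obtain
\[
n+1\geq4+\sum_\alpha s_\alpha\geq4+(n-2),
\]
which is a contradiction.
\end{proof}

\begin{example}
The homological hypothesis is needed here. The four orthogonal vectors
\[
(0,1,1,1,0),\quad(1,0,1,-1,0),\quad(1,-1,0,1,0),\quad(1,1,-1,0,0)
\]
and $c=(3,1,1,1,1)$ satisfy the conclusion of Proposition \ref{prop:c}, but violate parts (1) and (3) of Lemma \ref{lem:top}. These chains are those of the quotient $\CP^2/(\Z_3\times\Z_3)$ with four singular points of type $\frac13(1,2)$.
\end{example}

\subsection{Coordinates that depend on two variables}
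In the remaining case $\Gamma$ is a star, and its central chain cannot accommodate three leaves. The argument is similar in spirit to the exclusion of claws from linear lattices in \cite{Gre13}.

\begin{proof}[Proof of Theorems \ref{thm:235} and \ref{thm:main}]
Suppose that $r\geq4$. By Proposition \ref{prop:notriple}, every shared coordinate depends on exactly two variables. Two shared coordinates with disjoint pairs of variables could be made large at the same point, so any two edges of $\Gamma$ meet. A connected graph with this property and at least four vertices is a star. We renumber so that $4$ is its center. Then $C_1,C_2,C_3$ are pairwise disjoint, and each of them meets $C_4$.

For $\alpha=1,2,3$, choose $k_\alpha\in C_\alpha\cap C_4$, and choose $i_\alpha$ such that $x_{k_\alpha}$ is large somewhere on the slice $P_\alpha:=\{j_4=i_\alpha\}\subset P$. Starting from any point of $P_\alpha$, we can make $x_{k_\alpha}$ large by changing $j_\alpha$ alone. This does not affect the coordinates outside $C_\alpha$. Therefore
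\begin{equation}\label{eq:slice}
x_k=\pm1\text{ on all of }P_\alpha\quad\text{for every }k\notin C_\alpha.
\end{equation}
In particular, the three slices are distinct, and we may assume that $i_1<i_2<i_3$. Put
\[
y=u_{4,i_1}-u_{4,i_2},\qquad y'=u_{4,i_3}-u_{4,i_2}.
\]
Moving from $P_2$ to $P_1$, with the other variables fixed, changes $x$ by $-2y$. Moving from $P_2$ to $P_3$ changes it by $-2y'$. By \eqref{eq:between}, we have $\sum_k y_ky'_k=1$. We examine the terms of this sum.

Let $k\in C_\alpha$ with $\alpha\in\{1,2,3\}$. Since $x_k$ depends on $j_\alpha$, \eqref{eq:slice} shows that its set of values is exactly $\{1,-1\}$ on each of the two slices other than $P_\alpha$. The constant by which $x_k$ changes between these two slices must then be zero. Thus
\[
y'_k=0\ \text{ for }k\in C_1,\qquad y_k=y'_k\ \text{ for }k\in C_2,\qquad y_k=0\ \text{ for }k\in C_3.
\]
If $k\notin C_1\cup C_2\cup C_3$, then at a point of $P_2$ the three numbers $x_k$, $x_k-2y_k$ and $x_k-2y_k'$ all lie in $\{1,-1\}$, so $y_ky'_k\geq0$. Altogether,
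\[
\sum_{k\in C_2}y_k^2\leq y\cdot y'=1.
\]
Now $y_{k_2}\neq0$, because $x_{k_2}$ is large somewhere on $P_2$ and nowhere on $P_1$. So $k_2$ is the only index in $C_2$ at which $y$ is nonzero. Since $y\in L_4$ is orthogonal to $L_2$, it follows that $e_{k_2}$ is orthogonal to $L_2$. This contradicts $k_2\in C_2$.

Hence $r\leq3$. This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:235}.
\end{proof}

\begin{remark}
Projectivity was used only to find a class of positive square, and integrability of the complex structure only near the singular points. A closed symplectic 4-orbifold with isolated singularities has a class of positive square, and it has a compatible almost complex structure that is standard near those points. So Theorem \ref{thm:main} also holds for symplectic rational homology projective planes. This answers \cite[Question 1.9]{JP26} affirmatively when all the singularities are cyclic.
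\end{remark}

\end{document}
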